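\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\pl}{31\mbox{-}2}
\newcommand{\pr}{2\mbox{-}31}

\title{Crossings, nestings and patterns from one stopping rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Corteel's theorem that weak
exceedances, crossings and nestings of permutations are distributed like
non-descents and the patterns $\pl$ and $\pr$. One rule for stopping
vehicles on a line is used twice. Applied to $n$ cars that stop once each,
it turns patterns into crossings and nestings. Applied to one taxi that
stops $n$ times, it gives back the original permutation.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Corteel \cite{co}.

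\begin{theorem}
For all $n,k,\ell,m$, there are as many permutations of $[n]$ with $k$ weak
exceedances, $\ell$ crossings and $m$ nestings as there are with $n-k$
descents, $\ell$ occurrences of $\pl$ and $m$ occurrences of $\pr$.
\label{main}
\end{theorem}

The \emph{code} of a permutation records its set of descent tops, its set of
descent bottoms, and how often each letter is the $2$ of a pattern $\pl$.
The theorem follows at once from two statements.

\begin{proposition}
There is a map $\Phi$ from the permutations of $[n]$ to themselves with the
following properties. If $\sigma$ has $n-k$ descents, $\ell$ occurrences of
$\pl$ and $m$ occurrences of $\pr$, then $\Phi(\sigma)$ has $k$ weak
exceedances, $\ell$ crossings and $m$ nestings. Moreover $\Phi(\sigma)$
determines the code of $\sigma$.
\label{cars}
\end{proposition}

\begin{proposition}
A permutation is determined by its code.
\label{taxi}
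\end{proposition}

We prove both by reading the code as a rule for stopping vehicles on a line.
A crossing and an occurrence of $\pl$ then become the same event: a vehicle
is let through a gate that has not yet stopped anyone.

\medskip

The proof in \cite{co} sends both sides to weighted Motzkin paths, by the
bijections of Foata and Zeilberger \cite{fz} and of Fran\c{c}on and Viennot
\cite{fv}, and compares two continued fractions. The shortest earlier route
that we know is the direct bijection of Clarke, Steingr\'{\i}msson and Zeng
\cite{csz}. It has variants in \cite[Section 5]{co} and \cite{hmz,sz,sw};
see \cite{xz} for a recent treatment. On that route one builds two biwords
with prescribed inversion numbers and translates these numbers into
nestings and crossings. To go back, one inserts the letters by value into a
list of unfinished blocks, with a separate rule for each of four types of
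letter.

The code and Proposition \ref{taxi} go back to \cite{fv,csz}, and our $\Phi$
is a mirror image of the direct map of \cite{co}. Our contribution is the
proof. Of the earlier arguments it keeps only the count of the descents that
pass over a letter, which is done in Lemma \ref{flow}. Both statistics are
then read off at the gates, and the insertion procedure is replaced by the
observation that $\sigma$ itself obeys the stopping rule. The nearest
argument to this last step that we know is in \cite[Lemma 2.6]{hmz}, where
the inverse construction of \cite{csz} is combined with a comparison of the
$\pl$ counts of two permutations.

We borrow two ideas from other subjects. The number of cars reaching a point
does not depend on their order of departure, as in parking problems
\cite{kw} and in the model of Diaconis and Fulton \cite{df}. A walk can be
rebuilt from instructions left at the points it visits, as in the
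enumeration of Eulerian circuits \cite{ab}; see \cite{afp} for walks on a
line. No result of any of these papers is assumed.

\medskip

Section 2 contains the definitions. Propositions \ref{cars} and \ref{taxi}
are proved in Sections 3 and 4, and Theorem \ref{main} in Section 5.
Section 6 records a generalization that needs no further work.

\section{Definitions}

Let $\tau$ be a permutation of $[n]=\{1,\ldots,n\}$. A \emph{weak
exceedance} is an index $i$ with $\tau(i)\ge i$.

\begin{definition}
A pair $(i,j)$ is
\begin{itemize}
\item a crossing if $i<j\le\tau(i)<\tau(j)$ or $\tau(j)<\tau(i)<j<i$;
\item a nesting if $j<i\le\tau(i)<\tau(j)$ or $\tau(j)<\tau(i)<i<j$.
\end{itemize}
\label{cn}
\end{definition}

These are the definitions of \cite{co}, with the names $i$ and $j$
interchanged in a crossing. We picture a car $i$ that drives from $i$ to
$\tau(i)$.
\begin{itemize}
\item If $\tau(i)\ge i$, it goes right and \emph{visits}
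$i,i+1,\ldots,\tau(i)$.
\item If $\tau(i)<i$, it goes left and \emph{visits}
$i-1,i-2,\ldots,\tau(i)$.
\end{itemize}
Say that $j$ \emph{overshoots} $i$ if $j\ne i$, the two cars have the same
direction, and car $j$ visits $\tau(i)$. Definition \ref{cn} now reads as
follows. The pair $(i,j)$ is a crossing when $j$ overshoots $i$ and starts
ahead of $i$ in their common direction. It is a nesting when $j$ overshoots
$i$ and starts behind $i$.

\medskip

Now let $\sigma=(\sigma(1),\ldots,\sigma(n))$ be a permutation read as a
word. A \emph{descent} is a pair of adjacent letters
$\sigma(i)>\sigma(i+1)$, called its \emph{top} and its \emph{bottom}. It
\emph{covers} $y$ if $\sigma(i)>y>\sigma(i+1)$. Let
\begin{itemize}
\item $T$ be the set of tops and $B$ the set of bottoms;
\item $L(y)$ be the number of descents that cover $y$ and come before the
letter $y$;
\item $R(y)$ be the number of descents that cover $y$ and come after the
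letter $y$.
\end{itemize}
By definition, $\sigma$ has $\sum_y L(y)$ occurrences of $\pl$ and
$\sum_y R(y)$ occurrences of $\pr$. Its code is $(T,B,L)$.

For example, $\sigma=(4,1,3,6,7,5,2)$ has $T=\{4,5,7\}$, $B=\{1,2,5\}$ and
$$
(L(1),\ldots,L(7))=(0,1,1,0,0,0,0),\qquad
(R(1),\ldots,R(7))=(0,0,1,1,0,1,0).
$$

\begin{definition}[The stopping rule]
Put a gate at each $y\in[n]$. Its direction is left if $y\in B$ and right
otherwise. The gate counts the visits to $y$ made in its own direction. It
stops the vehicle making the $(L(y)+1)$th such visit, and lets all other
traffic through.
\end{definition}

\section{Crossings and nestings}

Given $\sigma$, put a car at each $x\in[n]$. If $x\in T$, it goes left and
visits $x-1,x-2,\ldots$ Otherwise it goes right and visits $x,x+1,\ldots$
Its trip ends when a gate stops it or when it leaves $[n]$. The cars make
their trips one at a time. Of two cars with the same direction, the one that
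starts ahead goes first.

\begin{lemma}
The gate at $y$ counts exactly $L(y)+1+R(y)$ cars. In particular it stops
exactly one car.
\label{flow}
\end{lemma}

\noindent{\bf Proof.}
We use induction along the direction of the gate. The cars it counts are
those that set off in its direction towards $y$, less one for each earlier
gate of that direction. If $y\in B$, their number is
$$
|T\cap(y,n]|-|B\cap(y,n]|.
$$
This is the number of descents with top $>y$ and bottom $\le y$. These are
the $L(y)+R(y)$ descents that cover $y$ and the one with bottom $y$.
If $y\notin B$, the number of cars is
$$
|[1,y]\setminus T|-|[1,y)\setminus B|=1+|B\cap[1,y)|-|T\cap[1,y]|.
$$
This is one more than the number of descents with bottom $<y$ and top $>y$,
which are the descents that cover $y$. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{cars}.}
By the lemma, the $n$ gates stop the $n$ cars, one each. Let $\tau(x)$ be
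the point where car $x$ stops, and let $\Phi(\sigma)$ be the permutation
$\tau$. Then
\begin{equation}
T=\{x\ |\ \tau(x)<x\},\qquad B=\tau(T),
\label{sets}
\end{equation}
so $\tau$ has $n-|T|=k$ weak exceedances.

Fix a car $i$ and let $y=\tau(i)$. The cars that overshoot $i$ are the other
cars counted at $y$. Of these, $L(y)$ go before $i$, so they start ahead of
it. The remaining $R(y)$ go after $i$, so they start behind it. Therefore
\begin{equation}
\begin{aligned}
L(\tau(i))&=|\{j\ |\ (i,j)\text{ is a crossing}\}|,\\
R(\tau(i))&=|\{j\ |\ (i,j)\text{ is a nesting}\}|.
\end{aligned}
\label{local}
\end{equation}
Summing over $i$ gives $\ell$ crossings and $m$ nestings. Equations
(\ref{sets}) and (\ref{local}) also express $T$, $B$ and $L$ in terms of
$\tau$. \qed

\medskip

For $\sigma=(4,1,3,6,7,5,2)$ the trips are, in order of departure,
$$
\begin{array}{l|ccc|cccc}
 &\multicolumn{3}{c|}{\text{left}}&\multicolumn{4}{c}{\text{right}}\\
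\text{car} & 4&5&7&6&3&2&1\\ \hline
\text{counted and let through at} & 2& & & &3& &3,4,6\\
\text{stopped at} & 1&2&5&6&4&3&7
\end{array}
$$
Thus $\Phi(\sigma)=(7,3,4,1,2,6,5)$. The middle row shows its two crossings,
made by cars $4$ and $3$, and its three nestings, made by car $1$.

\section{Permutation patterns}

Reset the gates and replace the cars by a single taxi. It starts at $0$
heading right and moves by unit steps, each step being a visit to the point
reached. Whenever a gate stops it at $x$, it sets off again, to the left if
$x\in T$ and to the right otherwise.

\medskip

\noindent{\bf Proof of Proposition \ref{taxi}.}
The motion of the taxi depends only on the code. So it is enough to check
that the route
$$
0\to\sigma(1)\to\sigma(2)\to\cdots\to\sigma(n),
$$
which goes straight from each stop to the next, obeys the rules of the taxi.

By the definitions of $T$ and $B$, this route leaves each stop in the
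prescribed direction, and it arrives for its stop at $y$ in the direction of
the gate at $y$. Before that stop it has passed through $y$ leftwards exactly
$L(y)$ times, once for each earlier descent covering $y$. If it arrives
going right, then it has also passed through $y$ rightwards exactly $L(y)$
times, because it began on the left of $y$ and is on the left of $y$ again.
In both cases its stop at $y$ is the $(L(y)+1)$th visit counted there, as
the rule requires. \qed

\medskip

In our example the taxi is let through at $3$ and stopped at $4$. It turns
back, is let through at $2$ and is stopped at $1$. It turns again, and this
time the gate at $3$ stops it. Its next stops are $6,7,5,2$.

\section{Bijective proof of Theorem \ref{main}}

By Propositions \ref{cars} and \ref{taxi}, $\Phi(\sigma)$ determines
$\sigma$. An injective map from a finite set to itself is a bijection, and
by Proposition \ref{cars} this bijection carries the statistics as required.
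\qed

\medskip

The inverse is explicit: read the code from (\ref{sets}) and (\ref{local}),
and list the first $n$ stops of the taxi.

To compare $\Phi$ with earlier maps, reflect the line and reverse every
trip. Then (\ref{sets}) and (\ref{local}) become the conditions that define
the map of \cite[Section 5]{co}, applied to the reverse-complement of
$\sigma$.

\section{Generalization to other orders of departure}

Fix two total orders on $[n]$, one for each direction. When $j$ overshoots
$i$, call the pair $(i,j)$ \emph{early} if $j$ precedes $i$ in the order
attached to their direction, and \emph{late} otherwise.

\begin{proposition}
For any choice of the two orders, Theorem \ref{main} remains true with early
pairs in place of crossings and late pairs in place of nestings.
\end{proposition}

\noindent{\bf Proof.}
Let the cars leave in the chosen orders. The proof of Lemma \ref{flow} does
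not use the order of departure. Hence (\ref{sets}) still holds, and
(\ref{local}) holds with early and late pairs. The resulting map is
injective by Proposition \ref{taxi}. \qed

\medskip

If the car that starts behind always goes first, then the early pairs are
the nestings and the late pairs are the crossings. This recovers another
result of \cite{co}: for a fixed number of weak exceedances, the joint
distribution of crossings and nestings is symmetric.

\section{Conclusion}

The stopping rule suggests two questions.
\begin{itemize}
\item If a car going left may also stop at its starting point, fixed points
come in two colors, as in the decorated permutations studied in \cite{co}.
Is there a taxi rule that matches this case?
\item If a gate may stop several vehicles, the taxi spells a word with
repeated letters. Does this lead to short proofs of the results on words in
\cite{csz}?
\end{itemize}

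\end{document}
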